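\documentclass[12pt,a4paper]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Avoidable configurations of balls]{A characterization of the
configurations of balls that Brownian motion can avoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} \noindent We give necessary and sufficient conditions, in
terms of centres and radii alone, for a collection of balls in Euclidean
space to be avoidable by Brownian motion. No separation or size condition is
imposed. The criteria extend to every domain that has a Green function.
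\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $B_n=\overline{B}(c_n,r_n)$, $n\geq1$, be closed balls in
$\R^d$ with disjoint interiors, listed in any order, and let $E$ be their
union. Our standing assumption is that
\[
\Omega=\R^d\setminus E
\]
is a region (that is, open and connected) containing $0$. A collection of
balls is \emph{avoidable} if Brownian motion started at $0$ misses all of
them with positive probability. For $d\geq3$ the chance of hitting $B_n$ is
\[
p_n=\left(\frac{r_n}{|c_n|}\right)^{d-2}.
\]

Carroll and Ortega-Cerd\`a \cite{COC}, following work of Akeroyd \cite{AK}
and of Ortega-Cerd\`a and Seip \cite{OCS} in the disk, asked for a geometric
description of the avoidable collections. They proved that $\sum p_n<\infty$
is sufficient, that it is necessary if the centres are uniformly separated and
$r_n^{d-2}|c_n|^2$ is bounded, and that it is not necessary in general.
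Gardiner and Ghergu \cite[Theorem~6]{GG} weakened the two hypotheses to
\begin{equation}\label{GG}
r_n^{d-2}|c_n|^2\leq M|c_m-c_n|^d\quad\text{for }m\neq n.
\end{equation}
Their theorem was carried over to L\'evy and Hunt processes by Mimica and
Vondra\v cek \cite{MV} and by Hansen \cite{H1,H2}, under conditions that reduce
to \eqref{GG} for Brownian motion. Wiener's test at infinity applies to every
configuration, but it involves the capacities of large unions of balls, and
the purpose of \eqref{GG} is to make these computable.

Our first result needs no such hypothesis. We inspect the balls one at a time,
and reject a ball if it is screened by those already retained. Precisely, the
set $\cR$ of retained indices is defined recursively by
\begin{equation}\label{rule}
n\in\cR\quad\Longleftrightarrow\quad
\sum_{m\in\cR,\ m<n}\left(\frac{r_m}{|c_m-c_n|}\right)^{d-2}\leq1 .
\end{equation}

\begin{thm}\label{t1}
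Let $d\geq3$. The collection $\{B_n\}_{n\geq1}$ is avoidable if and only if
\[
\sum_{n\in\cR}\left(\frac{r_n}{|c_n|}\right)^{d-2}<\infty .
\]
\end{thm}

The set $\cR$ depends on the order of the balls, but the verdict does not. A
related fact is due to Asselah and Schapira \cite{AS}, who show by a random
construction that a finite union of equal lattice balls has a subfamily on
which capacity is essentially additive and essentially undiminished.

We can also say exactly when the rejections are unnecessary. For a set $F$ of
indices, put
\[
p(F)=\sum_{n\in F}p_n,\qquad \mu(F)=\sum_{n\in F}r_n^{d-2},\qquad
I(F)=\sum_{\substack{m,n\in F\\ m\neq n}}
\left(\frac{r_mr_n}{|c_m-c_n|}\right)^{d-2},
\]
and let $F(Q)=\{n\in F: c_n\in Q\}$. We consider the following Carleson
condition on a set $J$ of indices: for some number $M$,
\begin{equation}\label{C}\tag{C}
I(J(Q))\leq M\mu(J(Q))<\infty\quad\text{for every cube }Q.
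\end{equation}
It is a discrete form of the testing condition of Kerman and Sawyer \cite{KS}
for trace inequalities.

\begin{thm}\label{t2}
Let $d\geq3$. The following are equivalent.
\begin{itemize}
\item[(a)] Each subcollection $\{B_n\}_{n\in F}$ with $p(F)=\infty$ is
unavoidable.
\item[(b)] Some set $J$ satisfies \eqref{C} and
$\sum_{n\notin J}p_n<\infty$.
\end{itemize}
\end{thm}

The hypotheses of \cite{COC} and \cite{GG} pass to subcollections and are
strictly stronger than \eqref{C}, as we check in Section~\ref{s4}.
Theorem~\ref{t2} shows that (b) is the weakest hypothesis passing to
subcollections under which $\sum p_n$ decides avoidability.

Two further questions are natural: whether there is a criterion in closed
form, and whether the geometry of $\R^d$ matters. We treat them together. Let
$D\subset\R^d$, $d\geq2$, be any domain with a Green function $G$. We normalize
$G$ to have the singularity $k(|x-y|)$, where $k(r)=r^{2-d}$ for $d\geq3$ and
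$k(r)=\log(1/r)$ for $d=2$. Brownian motion is now killed on leaving $D$, and
$\Omega=D\setminus E$ is to be a region containing $0$. As is usual for these
`champagne subdomains' \cite{HN}, we suppose that, for some $\kappa<1$,
\begin{equation}\label{kappa}
B(c_n,r_n/\kappa)\subset D\quad\text{for }n\geq1.
\end{equation}
This is no restriction when $D=\R^d$, and Section~\ref{s6} explains how to
dispense with it for locally finite collections. We write $g=G(0,\cdot)$, let
$\gamma_n$ be the mean of $G(\cdot,c_n)$ over $\partial B_n$, and put
$p_n=g(c_n)/\gamma_n$. In $\R^d$ this is the same $p_n$ as before. Finally, set
$\beta_n=2^{d-1}r_n|k'(r_n)|$ and
\[
\Gamma_{nn}=\gamma_n+\beta_n,\qquad \Gamma_{mn}=G(c_m,c_n)\quad(m\neq n).
\]

\begin{thm}\label{t3}
The numbers
\[
\Delta_N=\frac{\det\big(\Gamma_{mn}-g(c_n)\big)_{m,n\leq N}}
{\det\big(\Gamma_{mn}\big)_{m,n\leq N}}
\]
are well defined, lie in $[0,1]$ and decrease with $N$. The balls are
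avoidable in $D$ if and only if $\lim\Delta_N>0$.
\end{thm}

In $\R^3$, for instance, $\Gamma_{mn}=1/|c_m-c_n|$, $\Gamma_{nn}=5/r_n$ and
$g(c_n)=1/|c_n|$. Linear systems in which small obstacles are replaced by point
charges go back at least to Foldy \cite{F}. That Brownian motion can be
replaced exactly by a model on the centres of a family of balls is the idea of
Lyons and Sullivan \cite{LS}, and of Ballmann and Ledrappier \cite{BL} for Green
functions. In those two papers the family is assumed to be unavoidable.

There is also a series test in $D$. Let
\[
K_{mn}=G(c_m,c_n)\left(\frac1{g(c_m)}+\frac1{g(c_n)}\right)
\]
and, for $0<q\leq1$, define $\cR_q$ recursively by
\begin{equation}\label{ruleq}
n\in\cR_q\quad\Longleftrightarrow\quad
\sum_{m\in\cR_q,\ m<n}p_m\left(K_{mn}-\frac1q\right)\leq1 .
\end{equation}

\begin{thm}\label{t4}
The balls are avoidable in $D$ if and only if $p(\cR_1)<\infty$. Moreover, if
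each compact subset of $D$ meets only finitely many balls, then, for
$0<q\leq1$, Brownian motion hits infinitely many of the balls with
probability at least $q$ if and only if $p(\cR_q)=\infty$.
\end{thm}

Thus the probability of hitting infinitely many balls is exactly the critical
value of $q$. The earlier series tests for champagne subdomains that we know of
require a smooth domain and a separation condition; see \cite{OCS,GG,P}. Our
lower bounds come from the second moment method of Kochen and Stone \cite{KoS},
used with the Martin kernel as by Benjamini, Pemantle and Peres \cite{BPP}. The
new point is that the rule \eqref{ruleq} makes this method exact. The principle
that a divergence Borel--Cantelli lemma becomes sharp on a well-chosen
subsequence appears, for balls in doubling metric spaces, in work of
Beresnevich and Velani \cite{BV}.

We denote Brownian motion by $X$, its lifetime in $D$ by $\zeta$, and its law
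from $x$ by $\PP_x$, with $\PP=\PP_0$. We put $u_n=G(\cdot,c_n)/\gamma_n$, so that
$u_n(0)=p_n$, and $u_n(x)=(r_n/|x-c_n|)^{d-2}$ when $D=\R^d$.

\section{Three lemmas}
\noindent In this section $D$ is general. We fix smoothly bounded domains
$W_j\ni0$ with $\overline W_j\subset W_{j+1}$ and $\bigcup W_j=D$. Their exit
times $\tau_j$ increase to $\zeta$. A \emph{potential} is a function
$G\nu=\int G(\cdot,y)\,d\nu(y)$, with $\nu\geq0$, that is not identically
infinite. We use the following classical facts \cite{Doob}.
\begin{itemize}
\item A nonnegative superharmonic function that is at least $1$ on a union of
balls majorizes the probability of hitting that union.
\item If $u$ is a potential, then $\EE_xu(X_{\tau_j})\to0$, and $u(X_t)\to0$
almost surely as $t\to\zeta$.
\item The probability of hitting a finite union of closed balls is the
potential of a measure on that union.
\end{itemize}

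For $0<\epsilon<1$ we call $\overline B(c_n,\epsilon r_n)$ the \emph{core} of
$B_n$. By Harnack's inequality there is an $\eta=\eta(d,\epsilon)$, tending to
$1$ as $\epsilon\to0$, such that
\begin{equation}\label{harnack}
h(c_n)/\eta\leq h\leq\eta\,h(c_n)\quad\text{on the core}
\end{equation}
whenever $h\geq0$ is harmonic inside $B_n$. Let $\sigma_n$ and $\lambda_n$ be the
uniform probability measures on $\partial B_n$ and on the core. Let $Z_n$ be
the time that $X$ spends in the core, multiplied by the constant for which
\[
\EE_xZ_n=U_n(x):=G\lambda_n(x)/\gamma_n .
\]
By the mean value property, $U_n\leq u_n$, with equality off the core.

\begin{lemma}\label{l1}
There are constants $\alpha=\alpha(d,\kappa)\in(0,1]$ and
$A=A(d,\kappa,\epsilon)$ such that $\gamma_n\geq\alpha\beta_n$,
\[
U_n\geq G\sigma_n/\gamma_n\geq\alpha\ \text{ on }B_n,\qquad
U_n(x)\leq A\,\PP_x(X\text{ hits the core of }B_n)\ \text{ on }D.
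\]
\end{lemma}

\begin{proof}
Put $\rho=r_n/\kappa$ and $b=k(r_n)-k(\rho)$, which is a fixed positive multiple
of $\beta_n$. As $G$ majorizes the Green function of $B(c_n,\rho)$, the harmonic
function
\[
w(x)=G(x,c_n)-k(|x-c_n|)+k(\rho)
\]
is nonnegative in that ball. The mean value property and scaling give
$\gamma_n=w(c_n)+b$ and, on $B_n$,
\[
G\sigma_n=w+b\leq G\lambda_n\leq w+C(d,\kappa,\epsilon)\,b .
\]
On $B_n$, Harnack's inequality makes $w$ comparable to $w(c_n)$, with constants
depending on $d$ and $\kappa$. This proves the lower bounds, and shows that
$U_n\leq A$ on $B_n$. The strong Markov property at the hitting time of the core
gives the last assertion.
\end{proof}

Let $\cL$ be the event that $X$ visits $E$ at times arbitrarily close to
$\zeta$, and let $\cL_\epsilon$ be the same event for the union of the cores.

\begin{lemma}\label{l2}
We have $\PP(\cL)=\PP(\cL_\epsilon)$. The balls are avoidable if and only if
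$\PP(\cL)<1$.
\end{lemma}

\begin{proof}
Let $N_j$ be the event that no core is visited after time $\tau_j$. Let $T_i$ be
the first time $t\geq\tau_i$ with $X_t\in E$, or $\zeta$ if there is none. By
Lemma~\ref{l1}, for $i\geq j$,
\[
\PP(N_j\mid\mathcal F_{T_i})\leq1-\alpha/A\quad\text{on }\{T_i<\zeta\}\supset\cL .
\]
Since $T_i$ increases to $\zeta$, the left side tends almost surely to the
indicator of $N_j$. Hence $\PP(N_j\cap\cL)=0$ for all $j$, which proves the first
claim.

If $\PP(\cL)<1$ then, for some $j$, the path misses $E$ from time $\tau_j$ on with
positive probability. So the probability of avoiding $E$ is positive at some
point of $\Omega$. Being harmonic and nonnegative in the region $\Omega$, it is
positive at $0$. The converse is clear.
\end{proof}

\begin{lemma}\label{l3}
If $F$ is finite and $Z=\sum_{n\in F}Z_n$, then $\EE Z=p(F)$ and
\[
\EE Z^2\leq2A\,p(F)+\eta\sum_{m,n\in F,\ m\neq n}p_mp_nK_{mn}.
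\]
\end{lemma}

\begin{proof}
We have $\EE Z_n=u_n(0)=p_n$. By the Markov property,
\[
\EE(Z_mZ_n)=\frac1{\gamma_m}\int gU_n\,d\lambda_m
+\frac1{\gamma_n}\int gU_m\,d\lambda_n .
\]
For $m=n$ this is at most $2Ap_n$. For $m\neq n$, we apply \eqref{harnack} to $g$
and the mean value property to $U_n$ and $U_m$. This gives the bound
$\eta\big(p_mu_n(c_m)+p_nu_m(c_n)\big)=\eta\,p_mp_nK_{mn}$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}
\noindent Here and in the next section $D=\R^d$ and $d\geq3$. If $m\neq n$ and
$x\in B_n$, then $|x-c_m|\leq2|c_n-c_m|$, so that
\begin{equation}\label{spread}
u_m\geq2^{2-d}u_m(c_n)\quad\text{on }B_n .
\end{equation}

Suppose first that $p(\cR)<\infty$. Then $u=\sum_{m\in\cR}u_m$ is finite at $0$
and so is a potential. It is at least $1$ on each retained ball. By
\eqref{rule} and \eqref{spread}, it is at least $2^{2-d}$ on each rejected ball.
Since $u(X_t)\to0$, we have $\PP(\cL)=0$, and the balls are avoidable by
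Lemma~\ref{l2}.

Now suppose that $p(\cR)=\infty$. For finite $F\subset\cR$, the rule \eqref{rule}
gives
\[
I(F)=2\sum_{n\in F}r_n^{d-2}\sum_{m\in F,\ m<n}u_m(c_n)\leq2\mu(F).
\]
The following lemma therefore completes the proof. For $j\in\mathbb Z$ we write
$A_j=\{n:2^j\leq|c_n|<2^{j+1}\}$ and $A_j^*=A_j\cup A_{j+1}$.

\begin{lemma}\label{l4}
Suppose that $I(F)\leq M\mu(F)$ for all $j$ and all finite $F\subset J\cap A_j^*$.
If $p(J)=\infty$, then $\{B_n\}_{n\in J}$ is unavoidable.
\end{lemma}

\begin{proof}
Consider any finite set $F$ with $I(F)\leq M\mu(F)$ whose centres lie in
$B(0,R)$. The radii are less than $R$, so
$\mu(F)^2\leq(2R)^{d-2}\big(\mu(F)+I(F)\big)$, and hence
\begin{equation}\label{mass}
\mu(F)\leq(1+M)(2R)^{d-2}.
\end{equation}
In particular each $p(J\cap A_j)$ is finite. Also $A_j$ is empty for large
negative $j$. Given $R$, we can therefore find a finite $F\subset J$ with
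$p(F)\geq1$ and all centres outside $B(0,R)$.

In $\R^d$ we have $K_{mn}=(|c_m|^{d-2}+|c_n|^{d-2})/|c_m-c_n|^{d-2}$. This is at most
$2^{d-1}$ unless $m$ and $n$ lie in a common $A_j^*$. Thus
\begin{align*}
\sum_{m,n\in F,\ m\neq n}p_mp_nK_{mn}
&\leq2^{d-1}p(F)^2+2\sum_j2^{-j(d-2)}I(F\cap A_j^*)\\
&\leq2^{d-1}p(F)^2+4^{d-1}M\,p(F).
\end{align*}
Take $\epsilon=1/2$ in Lemma~\ref{l3}. Then
$\PP(Z>0)\geq(\EE Z)^2/\EE Z^2\geq\delta$, where $\delta>0$ depends only on $d$ and
$M$. The cores in question lie outside $B(0,R/2)$, and $R$ is arbitrary. So, with
probability at least $\delta$, the path meets $\bigcup_{n\in J}B_n$ in an unbounded
set. This is a tail event for Brownian motion, and so it has probability one.
\end{proof}

\begin{remark}
The lemma also gives an explicit test that applies to every configuration. Let
$h_n$ be the sum of $u_m(c_n)$ over those $m\neq n$ with $1/4\leq|c_m|/|c_n|\leq4$,
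and let $\theta_n=1/(1+h_n)$. \emph{If $\sum\theta_np_n=\infty$, the balls are
unavoidable.} Indeed, shrink $B_n$ so that $r_n^{d-2}$ is multiplied by
$\theta_n$, omitting it if $\theta_n=0$. Since
$2\theta_m\theta_n\leq\theta_m^2+\theta_n^2$, the new balls satisfy the hypothesis
of Lemma~\ref{l4} with $M=1$. The proof of that lemma needs nothing of $\Omega$
except that it contains a neighbourhood of $0$.
\end{remark}

\section{Proof of Theorem~\ref{t2}}\label{s4}
\noindent Assume (b). By Lemma~\ref{l4} it is enough to show that
$I(F)\leq M'\mu(F)$ for all finite $F\subset J$. Fix a dyadic grid, and let
$\mathcal D$ consist of those of its cubes that contain at least two centres
indexed by $J$. Write $\ell(Q)$ for side length. If $Q\in\mathcal D$ and
$n\in J(Q)$, then $r_n\leq\sqrt d\,\ell(Q)$. The sum of $\ell(Q)^{2-d}$ over the cubes
of $\mathcal D$ containing $c_m$ and $c_n$ is therefore at most
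$C|c_m-c_n|^{2-d}$ if $m\neq n$, and at most $Cr_n^{2-d}$ if $m=n$, where $C=C(d)$.
Expanding the square and using \eqref{C}, we obtain, for each dyadic cube $Q_0$,
\[
\sum_{Q\in\mathcal D,\ Q\subset Q_0}\frac{\mu(J(Q))^2}{\ell(Q)^{d-2}}
\leq C(M+1)\,\mu(J(Q_0)).
\]
The dyadic Carleson embedding theorem states that, if $\nu$ is a locally finite
measure and numbers $b_Q\geq0$ satisfy $\sum_{Q\subset Q_0}b_Q\leq B\nu(Q_0)$ for all
$Q_0$, then
\[
\sum_Qb_Q\Big(\frac1{\nu(Q)}\int_Qf\,d\nu\Big)^2\leq4B\int f^2\,d\nu .
\]
We take $\nu=\sum_{n\in J}r_n^{d-2}\delta_{c_n}$ and let $f$ be the indicator of the
centres indexed by $F$. This yields
\[
\sum_{Q\in\mathcal D}\frac{\mu(F(Q))^2}{\ell(Q)^{d-2}}\leq4C(M+1)\,\mu(F).
\]
By the familiar one-third trick, there are $3^d$ dyadic grids such that any two
points $x\ne y$ lie in a cube, from one of the grids, of side at most
$C(d)|x-y|$. Summing over these grids gives $I(F)\leq M'\mu(F)$, and (a) follows.

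Now assume (a), and write $\pi(F)$ for the probability of hitting
$\bigcup_{n\in F}B_n$. There are $\delta\in(0,1)$ and $N$ such that
\begin{equation}\label{delta}
\pi(F)\geq\delta\quad\text{whenever $F\subset\{n>N\}$ is finite and }p(F)\geq1 .
\end{equation}
For otherwise there would be disjoint finite sets $F_1,F_2,\dots$ with
$p(F_i)\geq1$ and $\pi(F_i)<2^{-i-1}$, and their union would contradict (a). We
delete the first $N$ balls.

Choose $s>0$ with $(2s)^{d-2}<\delta$. The shell $2^j\leq|x|<2^{j+1}$ can be covered
by $L$ sets of diameter $s2^j$, with $L$ independent of $j$. Suppose that the
centres indexed by a finite $F\subset A_j$ lie in one of these sets and that
$p(F)\geq1$. Since each $p_n<1$, there are at least two such centres, so the radii
are at most $s2^j$. The balls then lie within distance $2s2^j$ of one of their
centres, and $\pi(F)\leq(2s)^{d-2}$, contrary to \eqref{delta}. It follows that
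\begin{equation}\label{shell}
p(A_j)\leq L\quad\text{for all }j .
\end{equation}

Put $\Lambda=2^{d-1}(1+2L)/\delta$. Call a nonempty finite set $F$ \emph{crowded} if
it lies in some $A_j^*$ and
\[
\sum_{m\in F,\ m\neq n}u_m(c_n)>\Lambda\quad\text{for every }n\in F .
\]
Let $J'$ be the union of all crowded sets. We claim that $p(J')\leq1$. If not, we
may add crowded sets one at a time and, by \eqref{shell}, reach a finite union
$F$ with $1\leq p(F)\leq1+2L$. By \eqref{spread}, $\sum_{m\in F}u_m\geq2^{2-d}\Lambda$ on
each ball indexed by $F$. Hence $\pi(F)\leq2^{d-2}p(F)/\Lambda\leq\delta/2$, which
contradicts \eqref{delta}.

Let $J$ consist of the indices $n>N$ outside $J'$, so that
$\sum_{n\notin J}p_n<\infty$. A nonempty finite $F\subset J\cap A_j^*$ is not
crowded, so it contains an $n$ whose removal lowers $I(F)$ by at most
$2\Lambda r_n^{d-2}$. By induction, $I(F)\leq2\Lambda\mu(F)$. As for distant pairs,
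if $n\in A_j$ then \eqref{shell} gives
\[
\sum_{i\leq j-2}\ \sum_{m\in A_i}u_m(c_n)
\leq\sum_{i\leq j-2}\frac{L\,2^{(i+1)(d-2)}}{2^{(j-1)(d-2)}}\leq2L .
\]
Altogether $I(F)\leq4(\Lambda+L)\mu(F)$ for every finite $F\subset J$. With
\eqref{mass}, this shows that $J$ satisfies \eqref{C}, and the proof is complete.

\begin{remark}
Condition \eqref{GG} implies \eqref{C} for the whole collection. Let $2\rho_m$ be
the distance from $c_m$ to the set formed by $0$ and the other centres. The balls
$B(c_m,\rho_m)$ are disjoint, and \eqref{GG} gives
$r_m^{d-2}\leq C\rho_m^d|c_m|^{-2}$. Hence
\[
\sum_{m\neq n,\ |c_m|\leq|c_n|}u_m(c_n)\leq
C'\int_{|y|<2|c_n|}\frac{dy}{|y|^2|y-c_n|^{d-2}},
\]
and the integral is a finite constant by scaling. A bound on these sums gives
$I(F)\leq C''\mu(F)$ for all finite $F$, and so \eqref{C}. The sums are also
bounded for the balls in $\R^3$ with $c_n=(n,0,0)$ and $r_n=1/(3\log n)$, $n\geq2$.
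These balls, which were treated separately in \cite{COC}, do not satisfy
\eqref{GG}.
\end{remark}

\section{Proof of Theorem~\ref{t3}}
\noindent We return to a general domain $D$. For a finitely supported real
sequence $y$, we put $V[y]=\sum y_nG\sigma_n$. This function is continuous on $D$
and harmonic off the spheres $\partial B_n$ with $y_n\neq0$. By the mean value
property,
\begin{equation}\label{centre}
V[y](c_n)=(\Gamma y)_n-\beta_ny_n,\qquad V[y](0)=\sum y_ng(c_n).
\end{equation}
The numbers $\beta_n$ were chosen so that a maximum principle can be tested at
the centres alone.

\begin{lemma}\label{l5}
Let $H$ be continuous on $\overline W_j$ and harmonic in $W_j$, with $V[y]\leq H$ on
$\partial W_j$. Suppose that $B_n\subset W_j$ and $(\Gamma y)_n\leq H(c_n)$ whenever
$y_n>0$. Then $V[y]\leq H$ in $W_j$.
\end{lemma}

\begin{proof}
Suppose that $w=H-V[y]$ has a negative minimum $-b$. Since $w$ is superharmonic
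off the spheres with $y_n>0$, the minimum is attained at a point $z$ of one of
them. At most one other ball contains $z$, and it is then tangent to the first.

Consider the two one-sided derivatives of $w$ at $z$ along the normal line, each
taken in the direction away from $z$. Near $B_n$, the function $G\sigma_n(x)$
differs from $k(\max\{|x-c_n|,r_n\})$ by a harmonic function. So the two
derivatives have sum
\begin{equation}\label{jump}
\sum_{n:\ z\in\partial B_n}y_n|k'(r_n)| .
\end{equation}
Both are nonnegative, as $z$ is a minimum. Now let $z\in\partial B_n$ with
$y_n>0$. Inside $B_n$ the function $w+b$ is harmonic and nonnegative, and it
vanishes at $z$. Also $w(c_n)\geq\beta_ny_n$ by \eqref{centre}. At distance $tr_n$
from $c_n$, Harnack's inequality gives
\[
w+b\geq\frac{1-t}{(1+t)^{d-1}}\,\big(w(c_n)+b\big).
\]
The derivative directed into $B_n$ is therefore at least
$2^{1-d}(\beta_ny_n+b)/r_n$, which exceeds $y_n|k'(r_n)|$. Hence the two derivatives
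add up to more than \eqref{jump}, a contradiction.
\end{proof}

For a continuous potential $v$, let $H_jv$ be the harmonic function in $W_j$ that
equals $v$ on $\partial W_j$. Then $H_jv\to0$ pointwise. Let $t\geq0$ and let $y^+$ be
the positive part of $y$. Taking $H=t+H_jV[y^+]$ in the lemma and letting
$j\to\infty$, we find that
\begin{equation}\label{cmp}
\text{if $(\Gamma y)_n\leq t$ whenever $y_n>0$, then $V[y]\leq t$ on $D$.}
\end{equation}

Suppose that $y$ is supported in $\{1,\dots,N\}$ and that $(\Gamma y)_n=0$ for
$n\leq N$. Then \eqref{cmp}, applied to $\pm y$, gives $V[y]=0$, and \eqref{centre}
gives $y=0$. So $(\Gamma_{mn})_{m,n\leq N}$ is invertible. Let $x^N$ be the sequence
supported in $\{1,\dots,N\}$ with $(\Gamma x^N)_n=1$ for $n\leq N$, and put
$V_N=V[x^N]$. The formula for the determinant of a rank one perturbation shows
that
\[
\Delta_N=1-\sum_nx^N_ng(c_n)=1-V_N(0).
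\]
By \eqref{cmp}, $V_N\leq1$. Since $V_N(c_n)=1-\beta_nx^N_n$ for $n\le N$, it follows
that $x^N\geq0$, so $V_N$ is a potential. Let $e_n$ be the $n$th unit sequence. We
apply \eqref{cmp}, with $t=0$, to $x^N-x^{N+1}$ and to $e_n/\Gamma_{nn}-x^N$. The
result is
\[
G\sigma_n/\Gamma_{nn}\leq V_N\leq V_{N+1}\leq1\quad\text{for }n\leq N .
\]
This proves the first assertion of the theorem. The limit $V=\lim V_N$ is
superharmonic, and Lemma~\ref{l1} shows that $V\geq\alpha^2/2$ on $E$.

The potential $V_N$ is at most $1$ and is harmonic off $B_1,\dots,B_N$. By optional
stopping, $V_N(0)$ is at most the probability of hitting these balls. If the
collection is avoidable, therefore, $\lim\Delta_N>0$.

Suppose that it is unavoidable. As $\Omega$ is a region, $E$ is hit almost surely
from every starting point, and so $V\geq\alpha^2/2$ throughout $D$. Put
$\theta=\alpha^2/4$. Fix $N$, and take $j$ so large that $W_j$ contains
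$B_1,\dots,B_N$. By compactness, $V_M\geq\theta$ on $\partial W_j$ for some $M\geq N$. We
apply Lemma~\ref{l5} with
\[
y=(1-\theta)x^N-x^M,\qquad H=H_jV_N-\theta .
\]
On $\partial W_j$ we have $V[y]\leq V_N-\theta=H$. If $y_n>0$, then $n\leq N$ and
$(\Gamma y)_n=-\theta\leq H(c_n)$. The lemma gives
\[
(1-\theta)V_N(0)-V(0)\leq V[y](0)\leq H_jV_N(0)-\theta .
\]
Letting $j\to\infty$ and then $N\to\infty$, we obtain $\theta V(0)\geq\theta$. Hence
$\Delta_N\to0$, as required.

\section{Proof of Theorem~\ref{t4}}\label{s6}
\noindent Let $\cH$ be the event that infinitely many balls are hit. Almost
surely the path eventually leaves each compact subset of $D$. So $\cH$ and $\cL$
agree up to a null set when the collection is locally finite. In every case,
$\PP(\cH)=1$ implies that the balls are unavoidable, while $\PP(\cL)<1$ implies
that they are avoidable. Both parts of the theorem thus follow from the next
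lemma.

\begin{lemma}\label{l6}
If $p(\cR_q)=\infty$ then $\PP(\cH)\geq q$. If $p(\cR_q)<\infty$ then $\PP(\cL)<q$.
\end{lemma}

\begin{proof}
Let $F_N=\{n\in\cR_q:n\leq N\}$ and $s_N=p(F_N)$. By \eqref{ruleq},
\begin{equation}\label{energy}
\sum_{m,n\in F_N,\ m\neq n}p_mp_nK_{mn}
\leq2\sum_{n\in F_N}p_n\Big(1+\frac{s_{n-1}}q\Big)\leq2s_N+\frac{s_N^2}q .
\end{equation}
Suppose that $s_N\to\infty$. By Lemma~\ref{l3} and the Paley--Zygmund inequality,
for large $N$,
\[
\PP\Big(\sum_{n\in F_N}Z_n\geq\sqrt{s_N}\Big)\geq
\frac{(s_N-\sqrt{s_N})^2}{2(A+\eta)s_N+\eta s_N^2/q}.
\]
The right side tends to $q/\eta$, so $\sum_{n\in\cR_q}Z_n$ is infinite with at least
this probability. Each $Z_n$ is almost surely finite, and hence
$\PP(\cH)\geq q/\eta$. Letting $\epsilon\to0$ proves the first assertion.

Now suppose that $s=p(\cR_q)$ is finite, and put
\[
u=\sum_{m\in\cR_q}u_m,\qquad v=\sum_{m\in\cR_q}p_mG(\cdot,c_m),\qquad
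t=\frac sq+\frac13 .
\]
Both $u$ and $v$ are potentials, since $u(0)=s$ and the masses defining $v$ have
finite sum. Both are harmonic inside each rejected ball. If $n\notin\cR_q$ and $n$
is large enough, then \eqref{ruleq} gives
\[
u(c_n)+\frac{v(c_n)}{g(c_n)}=\sum_{m\in\cR_q}p_mK_{mn}>1+\frac{s_{n-1}}q>t+\frac13 .
\]
Apart from finitely many, then, the balls are of two kinds:
\begin{itemize}
\item[(i)] retained balls, and rejected balls with $u(c_n)\geq1/3$;
\item[(ii)] rejected balls with $v(c_n)\geq t\,g(c_n)$.
\end{itemize}
On the cores of the first kind $u\geq\min\{\alpha,1/(3\eta)\}$, by Lemma~\ref{l1} and
\eqref{harnack}. Since $u(X_\tau)\to0$ as $\tau\to\zeta$, these cores are almost
surely not visited at times arbitrarily close to $\zeta$. The same holds for the
finitely many exceptional cores.

On the cores of the second kind $g\leq\eta^2v/t$. Let $T$ be a finite union of
them, and write the probability of hitting $T$ as $G\nu$, with $\nu$ carried by
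$T$. By the symmetry of $G$,
\[
G\nu(0)=\int g\,d\nu\leq\frac{\eta^2}t\int v\,d\nu
=\frac{\eta^2}t\sum_{m\in\cR_q}p_mG\nu(c_m)\leq\frac{\eta^2s}t .
\]
It follows from Lemma~\ref{l2} that $\PP(\cL)=\PP(\cL_\epsilon)\leq\eta^2s/t$. Letting
$\epsilon\to0$, we obtain $\PP(\cL)\leq s/t<q$.
\end{proof}

\begin{remark}
A locally finite collection of disjoint closed balls in $D$ can always be
modified so that \eqref{kappa} holds. Suppose that $2r_n>\dist(c_n,\partial D)$.
Each $x\in B_n$ lies in a closed ball of radius $\dist(x,\partial D)/10$ that is
contained in $B_n$, and these radii are bounded below. By Vitali's lemma, finitely
many of the small balls are disjoint and have fivefold dilates covering $B_n$.
Their eightfold dilates lie in $D$. From any point of $B_n$, one of them is
therefore hit with probability at least some $\delta(d)>0$. Replace every such
$B_n$ by its small balls. By the argument of Lemma~\ref{l2}, this changes neither
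$\PP(\cL)$ nor avoidability, and \eqref{kappa} now holds with $\kappa=1/2$.
\end{remark}

\section{Addendum: recurrent sets for Markov chains}
\noindent The proof of Lemma~\ref{l6} uses very little geometry, and it has a
counterpart for an arbitrary Markov chain $Y$ on a countable set. Let $f(x,y)$ be
the probability that the chain started at $x$ is at $y$ at some time $i\geq0$. Fix a
starting state $o$ and distinct transient states $x_1,x_2,\dots$ with
$p_n=f(o,x_n)>0$. Put
\[
K_{mn}=\frac{f(x_m,x_n)}{p_n}+\frac{f(x_n,x_m)}{p_m},
\]
and define $\cR_q$ by \eqref{ruleq}. Benjamini, Pemantle and Peres
\cite[Theorem~2.2]{BPP} determine the probability of visiting $\{x_n\}$ infinitely
often to within a factor of two, by means of a capacity. The rule
\eqref{ruleq} determines it exactly.

\begin{proposition}
For $0<q\leq1$, the chain visits $\{x_n\}_{n\geq1}$ infinitely often with
probability at least $q$ if and only if $\sum_{n\in\cR_q}p_n=\infty$.
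\end{proposition}

\begin{proof}
The probability of visiting both $x_m$ and $x_n$ is at most $p_mp_nK_{mn}$. If the
series diverges, we use \eqref{energy} and the Paley--Zygmund inequality as
before, with $Z_n$ the indicator that $x_n$ is visited.

Suppose that the series has finite sum $s$. Put $t=s/q+1/3$ and
$u=\sum_{m\in\cR_q}f(\cdot,x_m)$. The supermartingale $u(Y_i)$ has mean
\[
\sum_{m\in\cR_q}\PP(x_m\text{ is visited at time $i$ or later}),
\]
which tends to $0$ by dominated convergence. So $u(Y_i)\to0$, and the states with
$u\geq1/3$, which include the retained ones, are almost surely visited only
finitely often. As in Lemma~\ref{l6}, all but finitely many of the other states
$x_n$ satisfy
\[
t\,p_n\leq\sum_{m\in\cR_q}p_mf(x_m,x_n).
\]
Let $T$ be a finite set of such states. For $y\in T$, let $e(y)$ be the probability
that the chain started at $y$ makes its last visit to $T$ at $y$. The probability
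of hitting $T$ from $x$ is $\sum_{y\in T}f(x,y)e(y)$. From $o$, it is therefore at
most
\[
\frac1t\sum_{m\in\cR_q}p_m\sum_{y\in T}f(x_m,y)e(y)\leq\frac st .
\]
Hence the probability of infinitely many visits is at most $s/t<q$.
\end{proof}

\end{document}
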